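\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,times,mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][]{\begin{trivlist}\item[\hspace{3pt}\textit{Proof#1.}]}{\rule{0.3em}{1.5ex}\end{trivlist}}

\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
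\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\spp}[2]{\circledcirc_{#1,#2}}

\begin{document}

\title{\Large\bfseries When the Spatial Product of Product Systems\\ of Hilbert Modules is Intrinsic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the spatial product of continuous product systems of Hilbert modules over a unital $C^*$-algebra does not depend on the continuous reference units. The corresponding statement over a von Neumann algebra is true if and only if the centre of the algebra is finite-dimensional. More precisely, a change of reference unit leaves all spatial products unchanged exactly when the inner products of the old and the new unit form a norm continuous semigroup.
\end{abstract}

\section{Introduction}

Arveson \cite{Arv89} classified $E_0$-semigroups on $\B(H)$ by product systems of Hilbert spaces, now called \hl{Arveson systems}. When $H$ is replaced by a Hilbert module over an algebra $\B$, one is led to product systems of correspondences over $\B$; see \cite{BhSk00,Ske03}. These have no tensor product. Its place is taken by the \hl{spatial product} of Skeide \cite{Ske06}, which glues two product systems $E$ and $F$ along central unital \hl{reference units} $\om$ and $\nu$.

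Automorphisms need not act transitively on the unital units, even for Arveson systems (Tsirelson \cite{Tsi08}). So one has to ask whether the product $E\spp\om\nu F$ remembers $\om$ and $\nu$. Bhat, Liebscher, Mukherjee and Skeide \cite{BLMS11} proved that for Arveson systems it does not. Other proofs were given by Liebscher \cite{Lie14} and by Bhat, Lindsay and Mukherjee \cite{BLM18}. Mukherjee \cite{Muk15} extended the result to cluster systems and to amalgamation over contractive units. All these proofs take place inside the tensor product of the two factors. They do not apply to modules, for which the spatial product was invented, and we know of no earlier answer in that case.

\vspace{2ex}
In this paper we settle the question for modules. Two central unital units $\om,\om'$ determine a contraction semigroup $c_t=\ip{\om_t}{\om'_t}$ in the centre of $\B$, and the answer depends on this semigroup.
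\begin{itemize}
\item If $c$ is norm continuous, then replacing $\om$ by $\om'$ does not change the product (Theorem \ref{main}). Over a $C^*$-algebra we assume that the product systems are continuous. Over a von Neumann algebra we assume nothing about them. The case $\B=\mathbb{C}$ gives back the theorem of \cite{BLMS11}.
\item Every $\sigma$-weakly continuous $c$ that is not norm continuous occurs in an example where the product does change (Theorem \ref{sharp}). Hence the spatial product over a von Neumann algebra is always intrinsic precisely when the centre is finite-dimensional (Corollary \ref{centre}).
\item Over a $C^*$-algebra, continuity of the product systems cannot be omitted (Theorem \ref{cstar}).
\end{itemize}

The question goes back to the sum of spatial $E_0$-semigroups of Powers \cite{Pow04}. Bhat, Liebscher and Skeide \cite[Section 4]{BLS08} defined this sum for strict $E_0$-semigroups on Hilbert modules with unit vectors, and showed that the product system of its minimal dilation is the spatial product. By Corollary \ref{cont}, for strictly continuous $E_0$-semigroups this product system does not depend on the continuous central units that enter the sum.

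\begin{remark}\rm
In \cite{BLMS11} one shows that the given subsystem $u'\otimes\F$ of $\E\otimes\F$ lies in the spatial product. For modules this copy of the second factor has to be constructed. We obtain it as a limit over partitions, like the Trotter products of units in \cite{Ske06,LiSk08}. The use of exponentials of sums of commuting projections comes from \cite{BLMS11}, and Proposition \ref{time} is a module version of the continuity property \cite[Proposition 3.18]{Lie09} used there. Our main counterexample shares with \cite{Tsi08} the idea of letting small changes accumulate at a random time, but it needs only an explosive birth process.
\end{remark}

\section{Product systems of correspondences}

We treat two cases together. In the \hl{$C^*$-case}, $\B$ is a unital $C^*$-algebra, a correspondence is a Hilbert $\B$-module with a unital left action of $\B$, and limits and closures refer to the norm. In the \hl{$W^*$-case}, $\B$ is a von Neumann algebra, correspondences and their tensor products are self-dual, and left actions are normal. Limits and closures then refer to the seminorms $\norm{x}_\vp=\vp(\ip xx)^{1/2}$, where $\vp$ is a normal state; bounded Cauchy nets converge \cite{Pas73,BDH88}. In both cases $\odot$ is separately continuous, and jointly continuous on bounded sets. We write $|x|^2=\ip xx$. \hl{Bilinear} means left and right $\B$-linear, and an \hl{isometry} is a map that preserves inner products.

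\begin{definition}
A \hl{product system} is a family $E=(E_t)_{t\ge0}$ of correspondences, $E_0=\B$, with associative bilinear identifications $E_s\odot E_t=E_{s+t}$ that are the canonical ones if $s=0$ or $t=0$. An \hl{embedding} is a family of bilinear isometries $k_t\colon E_t\to F_t$ with $k_0=\id$ and $k_{s+t}=k_s\odot k_t$. It is an \hl{isomorphism} if all $k_t$ are onto. A \hl{unit} is a section with $\om_0=\unit$ and $\om_{s+t}=\om_s\odot\om_t$. If $\om$ is \hl{unital} ($|\om_t|^2=\unit$) and \hl{central} ($b\om_t=\om_tb$), then $(E,\om)$ is a \hl{spatial} product system.
\end{definition}

For central unital units $\om,\om'$, the elements $\ip{\om_t}{\om'_t}$ form a semigroup of contractions in the centre $Z(\B)$. We shall often use the following consequence of the definition of $\odot$. If $\alpha_i,\beta_i$ are bilinear isometries and $C_i$ are bilinear adjointable maps with $\ip{\alpha_ix}{\beta_iy}=\ip x{C_iy}$ for $i=1,2$, then
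\begin{equation}\label{tens}
\ip{(\alpha_1\odot\alpha_2)x}{(\beta_1\odot\beta_2)y}=\ip x{(C_1\odot C_2)y}.
\end{equation}
For subsystems $E,F$ of a product system, $E\vee F$ is the subsystem they generate. Its fibres are the closed spans of the tensors $x_n\odot\dots\odot x_1$ with $x_i\in E_{t_i}\cup F_{t_i}$.

\begin{definition}
The \hl{spatial product} $E\spp\om\nu F$ of $(E,\om)$ and $(F,\nu)$ is the product system generated by embedded copies of $E$ and $F$ such that
\begin{equation}\label{prod}
\ip xy=\ip x{\om_t}\ip{\nu_t}y\qquad(x\in E_t,\ y\in F_t).
\end{equation}
\end{definition}

By \cite[Theorem 5.1]{Ske06} it exists and is unique up to isomorphism; in the $W^*$-case one passes to self-dual completions. Note that $\om=\nu$ inside the product.

\begin{definition}\label{defcont}
We call $(E,\om)$ \hl{continuous} if $\om_\delta\odot x-x\odot\om_\delta\to0$ as $\delta\downarrow0$, for all $t$ and all $x\in E_t$. A central unital unit $\om'$ is \hl{admissible} for $(E,\om)$ if $\om'_\delta-\om_\delta\to0$, that is, if $\ip{\om_\delta}{\om'_\delta}\to\unit$.
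\end{definition}

If $(E,\om)$ is continuous and $\om'$ is admissible, then $(E,\om')$ is continuous, because $(\om'_\delta-\om_\delta)\odot x$ and $x\odot(\om'_\delta-\om_\delta)$ tend to $0$. The vectors $x$ that satisfy the continuity condition form closed subbimodules and are stable under $\odot$. So spatial products of continuous systems are continuous.

\begin{remark}\label{skeide}\rm
A continuous product system in the sense of \cite[Definition 7.1]{Ske03} comes with right linear isometries $i_t$ from $E_t$ into a fixed Hilbert module. Every vector lies on a continuous section, and $(s,t)\mapsto i_{s+t}(x_s\odot y_t)$ is continuous for continuous sections $x,y$. If $\om$ is a continuous section, then $i_{t+\delta}(\om_\delta\odot x)$ and $i_{t+\delta}(x\odot\om_\delta)$ both tend to $i_tx$. So $(E,\om)$ is continuous in our sense, and every other continuous central unital unit is admissible.
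\end{remark}

Our examples come from the following result of \cite[Section 4.3]{BBLS04}. Let $(K^{f,g}_t)_{f,g\in\Sigma}$ be completely positive definite kernels of maps on $\B$ (normal in the $W^*$-case) such that each $t\mapsto K_t^{f,g}$ is a semigroup. Then there is a product system, the \hl{GNS-system}, generated by units $u^f$ with $\ip{u^f_t}{bu^g_t}=K^{f,g}_t(b)$. For instance, let $c$ be a contraction semigroup in $Z(\B)$ and let $T$ be a unital CP-semigroup such that $b\mapsto T_t(b)-c_t^*bc_t$ is completely positive. Then
\begin{equation}\label{kernel}
b\longmapsto\begin{pmatrix}b&c_tb\\c_t^*b&T_t(b)\end{pmatrix}
\end{equation}
is such a kernel, and its first unit is central and unital. For $T_t=\id$ both units are central and unital, and we denote the GNS-system by $D^c$.

Let $\Pi^t$ be the set of partitions of $[0,t]$ into finitely many intervals, directed by refinement $\prec$. Time runs from right to left in tensor products. In any product system $F$, for $z\in Z(\B)$ and $0\le s\le t$, we put
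$$\pi_s(z)(x\odot y):=x\odot zy\qquad(x\in F_{t-s},\ y\in F_s).$$
If $(F,\nu)$ is spatial, then $q_ty:=\nu_t\ip{\nu_t}y$ defines bilinear projections with $q_{s+t}=q_s\odot q_t$. For $I=[r,s]\subset[0,t]$ and $\bt\in\Pi^t$ put
$$q_I:=\id_{F_{t-s}}\odot q_{s-r}\odot\id_{F_r},\qquad L_\bt:=\sum_{I\in\bt}|I|\,q_I.$$
The $q_I$ and the $\pi_s(z)$ generate a commutative $C^*$-algebra of bilinear operators on $F_t$. Since $\nu$ is central, $\pi_s(z)q_I$ is the same for all $s\in I$. Since $q_I\le q_J$ for $J\subset I$, the net $L_\bt$ is increasing and bounded by $t$.

\begin{proposition}\label{time}
Let $(F,\nu)$ be spatial and, in the $C^*$-case, continuous. Then $\lim_{\bt\in\Pi^t}\ip y{L_\bt y}$ exists for every $y\in F_t$.
\end{proposition}

\begin{proof}
In the $W^*$-case this is monotone convergence. Consider the $C^*$-case. For $x\in F_s$ and $\delta\le s$ we have
\begin{align*}
\nu_\delta\odot(\unit-q_{[0,\delta]})x&=(\unit-q_{[0,\delta]})(\nu_\delta\odot x-x\odot\nu_\delta),\\
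\bigl((\unit-q_{[s-\delta,s]})x\bigr)\odot\nu_\delta&=(\unit-q_{[s,s+\delta]})(x\odot\nu_\delta-\nu_\delta\odot x).
\end{align*}
So $q_{[0,\delta]}x$ and $q_{[s-\delta,s]}x$ tend to $x$. Apply this to the two factors of elementary tensors in $F_t=F_{t-s}\odot F_s$. It follows that $q_{[s-\delta,s+\delta]\cap[0,t]}\,y\to y$ for each $s\in[0,t]$ and $y\in F_t$. Given $\varepsilon>0$, compactness of $[0,t]$ now shows that $\norm{\ip y{(\unit-q_I)y}}\le\varepsilon$ for all sufficiently short $I$. Hence $\norm{t|y|^2-\ip y{L_\bt y}}\le t\varepsilon$ for all sufficiently fine $\bt$.
\end{proof}

\section{Universality of the spatial product}

This is our main result.

\begin{theorem}\label{main}
Let $(E,\om)$, $(E,\om')$, $(F,\nu)$ and $(F,\nu')$ be spatial product systems such that $\ip{\om_t}{\om'_t}\to\unit$ and $\ip{\nu_t}{\nu'_t}\to\unit$ in norm as $t\downarrow0$. In the $C^*$-case, assume that $(E,\om)$ and $(F,\nu)$ are continuous. Then
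$$E\spp\om\nu F\cong E\spp{\om'}{\nu'}F.$$
\end{theorem}

Everything rests on the next lemma, which is proved at the end of the section.

\begin{lemma}\label{key}
Suppose that $\ip{\om_t}{\om'_t}\to\unit$ in norm and, in the $C^*$-case, that $(F,\nu)$ is continuous. Then there is an embedding $k\colon F\to E\spp\om\nu F$ such that
$$\ip x{k_ty}=\ip x{\om'_t}\ip{\nu_t}y\quad(x\in E_t,\ y\in F_t)\qquad\text{and}\qquad E\vee kF=E\spp\om\nu F.$$
\end{lemma}

By uniqueness of the spatial product, the lemma gives $E\spp\om\nu F\cong E\spp{\om'}\nu F$. In the $C^*$-case $(E,\om')$ is again continuous. So we may exchange the roles of the factors and obtain $E\spp{\om'}\nu F\cong E\spp{\om'}{\nu'}F$. Theorem \ref{main} follows.

\begin{corollary}\label{cont}
The spatial product of two continuous product systems (in the sense of \cite{Ske03}) over a unital $C^*$-algebra is the same, up to isomorphism, for all choices of continuous central unital reference units.
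\end{corollary}

\begin{proof}
See Remark \ref{skeide}.
\end{proof}

\begin{corollary}\label{factor}
Over a von Neumann algebra with finite-dimensional centre, the spatial product is unchanged when the reference units are replaced by admissible ones.
\end{corollary}

\begin{proof}
In $Z(\B)$, $\sigma$-weak convergence is then norm convergence.
\end{proof}

The next corollary extends to modules the result of \cite{Muk15} on contractive units.

\begin{corollary}
In the situation of Theorem \ref{main}, let $c$ be a norm continuous contraction semigroup in $Z(\B)$. Then there is a product system generated by copies of $E$ and $F$ with $\ip xy=\ip x{\om_t}c_t\ip{\nu_t}y$. It is isomorphic to the spatial product of $E$, $F$ and $D^c$, and its isomorphism class is unchanged when $\om,\nu$ are replaced by $\om',\nu'$.
\end{corollary}

\begin{proof}
Let $\alpha,\beta$ be the units generating $D^c$. Then $(E\spp\om\alpha D^c)\spp\beta\nu F$ has the required inner products, and it is generated by $E$ and $F$ because $\alpha=\om$ and $\beta=\nu$. By Lemma \ref{key} we may replace $\beta$ by $\alpha$. The resulting threefold product is symmetric in its factors, and $(D^c,\alpha)$ is continuous. So Lemma \ref{key} applies to each factor.
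\end{proof}

\begin{proof}[~of Lemma \ref{key}]
Put $G=E\spp\om\nu F$. By norm continuity, $\ip{\om_t}{\om'_t}=\e^{t\gamma}$ with $\gamma\in Z(\B)$ and $\re\gamma\le0$. On $F_t$ define
$$\gamma_I:=\pi_s(\gamma)q_I\quad(s\in I),\qquad A_\bt:=\sum_{I\in\bt}|I|\,\gamma_I.$$
Let $\bt\prec\bs$. For $J\subset I$ we have $\gamma_I=\gamma_Jq_I$, and therefore
$$A_\bs-A_\bt=\sum_{I\in\bt}\ \sum_{J\in\bs,\,J\subset I}|J|\,\gamma_J(q_J-q_I).$$
All these operators lie in a commutative $C^*$-algebra. Evaluating at characters, we find $\re(A_\bs-A_\bt)\le0$ and $|A_\bs-A_\bt|\le\norm\gamma(L_\bs-L_\bt)$. As $|1-\e^w|\le|w|$ for $\re w\le0$, we obtain
\begin{equation}\label{est}
\re(\unit-\e^{A_\bs-A_\bt})\le\norm\gamma(L_\bs-L_\bt).
\end{equation}

\emph{Construction of $k$.} Define $h_t\colon F_t\to G_t$ by
$$h_ty:=(\unit-q_t)y+\om'_t\ip{\nu_t}y.$$
By \eqref{prod} the first summand is orthogonal to $E_t$, so $h_t$ is a bilinear isometry. Again by \eqref{prod}, for $x\in E_t$ and $y,y'\in F_t$,
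$$\ip x{h_ty}=\ip x{\om'_t}\ip{\nu_t}y,\qquad \ip y{h_ty'}=\ip y{(\unit-q_t+\e^{t\gamma}q_t)y'}=\ip y{\e^{t\gamma q_t}y'}.$$
For $\bs\in\Pi^t$ let $h_\bs\colon F_t\to G_t$ be the tensor product of the $h_{|J|}$, $J\in\bs$. By \eqref{tens},
\begin{equation}\label{hs}
\ip x{h_\bs y}=\ip x{\om'_t}\ip{\nu_t}y,\qquad\ip y{h_\bs y'}=\ip y{\e^{A_\bs}y'}.
\end{equation}
Put $g_{t,\bs}:=h_\bs(\unit-q_t)+q_t$. This is a bilinear isometry too, because $h_\bs(\unit-q_t)y$ is orthogonal to $E_t$ by \eqref{hs}, while $q_ty\in E_t$. From \eqref{hs} and $A_\bs q_t=t\gamma q_t$ we get
$$\ip{h_ty}{h_\bs y'}=\ip y{g_{t,\bs}y'}=\ip y{((\unit-q_t)\e^{A_\bs}+q_t)y'}=\ip y{\e^{A_\bs-t\gamma q_t}y'}.$$
Now let $\bt\prec\bs$, and let $\bs_I$ be the partition that $\bs$ induces on $I\in\bt$. Denote by $g_{\bt,\bs}$ the tensor product of the $g_{|I|,\bs_I}$. By \eqref{tens},
$$\ip{h_\bt y}{h_\bs y'}=\ip y{g_{\bt,\bs}y'}=\ip y{\e^{A_\bs-A_\bt}y'}.$$
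Together with \eqref{est} this yields
\begin{equation}\label{cauchy}
|h_\bt y-h_\bs y|^2=|y-g_{\bt,\bs}y|^2\le2\norm\gamma\,\ip y{(L_\bs-L_\bt)y}.
\end{equation}
By Proposition \ref{time}, the bounded net $h_\bs y$ is a Cauchy net. Call its limit $k_ty$. Then $k_t$ is a bilinear isometry, and by \eqref{hs} it has the required inner products with $E_t$. The partitions of $[0,s+t]$ that have a cut at $t$ are cofinal, so $k_{s+t}=k_s\odot k_t$.

\emph{$E$ and $kF$ generate $G$.} Fix $\bt$ and let $\bs$ increase. Then $g_{\bt,\bs}$ converges pointwise to the tensor product $g_\bt$ of the isometries $k_{|I|}(\unit-q_{|I|})+q_{|I|}$, $I\in\bt$. Each of them takes its values in $kF+E$, so $g_\bt y\in(E\vee kF)_t$. By \eqref{cauchy},
$$|y-g_\bt y|^2\le2\norm\gamma\Bigl(\lim_\bs\ip y{L_\bs y}-\ip y{L_\bt y}\Bigr),$$
and this tends to $0$ as $\bt$ increases. Hence $F\subset E\vee kF$, and so $E\vee kF=G$.
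\end{proof}

\begin{remark}\rm
For Arveson systems, realize $G$ as $(\E\otimes v)\vee(u\otimes\F)$ inside $\E\otimes\F$. Then \eqref{tens} gives $\ip{u'_t\otimes y}{h_\bt y}=\ip y{\e^{\bar\gamma(t-L_\bt)}y}$, and $L_\bt\to t$ strongly by \cite[Proposition 3.18]{Lie09}. Thus $k_ty=u'_t\otimes y$, and we also recover the equality of the products as subsystems of $\E\otimes\F$ shown in \cite{BLMS11}.
\end{remark}

\section{Limits of universality}

We show that neither hypothesis of Theorem \ref{main} can be dropped. Recall that no continuity is required of our isomorphisms.

\begin{theorem}\label{sharp}
Let $\B$ be a von Neumann algebra, and let $c$ be a $\sigma$-weakly continuous contraction semigroup in $Z(\B)$, $c_0=\unit$, that is not norm continuous. Then there are a continuous spatial product system $(E,\om)$ of $W^*$-correspondences over $\B$ and a central unital unit $\om'$ with $\ip{\om_t}{\om'_t}=c_t$ such that
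$$E\spp\om\om E\not\cong E\spp{\om'}\om E.$$
\end{theorem}

\begin{corollary}\label{centre}
For a von Neumann algebra $\B$ the following are equivalent.
\begin{enumerate}
\item Spatial products of continuous spatial product systems over $\B$ are unchanged, up to isomorphism, when the reference units are replaced by admissible ones.
\item The centre of $\B$ is finite-dimensional.
\end{enumerate}
\end{corollary}

\begin{proof}
One direction is Corollary \ref{factor}. An infinite-dimensional centre contains nonzero orthogonal projections $P_1,P_2,\dots$, and Theorem \ref{sharp} applies to $c_t=\exp(\mathrm{i}t\sum_nnP_n)$.
\end{proof}

\begin{theorem}\label{cstar}
Over the $C^*$-algebra of convergent sequences there are spatial product systems $(E,\om)$, $(E,\om')$ and $(F,\nu)$ with $\ip{\om_t}{\om'_t}=\e^{-t}\unit$ and $E\spp\om\nu F\not\cong E\spp{\om'}\nu F$.
\end{theorem}

We begin with Theorem \ref{sharp}. Until its proof is complete, we are in the $W^*$-case.

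\paragraph{An invariant.}
For a central unital unit $\zeta$ of a product system $G$, define bilinear isometries $V^\zeta_{s,\delta}\colon G_t\to G_{t+\delta}$ by
$$V^\zeta_{s,\delta}(x\odot y):=x\odot\zeta_\delta\odot y\qquad(x\in G_{t-s},\ y\in G_s).$$

\begin{definition}
A vector $x\in G_t$ is \hl{$\zeta$-regular} if there is a constant $C$ such that $\|V^\zeta_{s,\delta}x-V^\zeta_{s',\delta}x\|\le C\delta^{1/4}$ for all $s,s'\in[0,t]$ and $\delta>0$. The central unital unit $\zeta$ is \hl{regular} if the $\zeta$-regular vectors are dense in every $G_t$.
\end{definition}

Having a regular unit is invariant under isomorphism. If $\zeta$ is regular, then $(G,\zeta)$ is continuous (take $s=t$ and $s'=0$). The $\zeta$-regular vectors form subbimodules. They are stable under $\odot$, since inserting $\zeta_\delta$ at the right end of $x$ or at the left end of $y$ has the same effect on $x\odot y$. Hence a spatial product over regular reference units has a regular reference unit.

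\paragraph{The example.}
By the spectral theorem for semigroups of normal operators \cite[Theorem 13.38]{Rud91}, $c_t=\e^{t\gamma}$ for a normal operator $\gamma$ affiliated with $Z(\B)$, with $\re\gamma\le0$. As $c$ is not norm continuous, $\gamma$ is unbounded. So we can choose $\rho_n\ge32^n$ ($n\ge1$) with $\rho_{n+1}\ge2\rho_n$ such that the spectral projections $z_n$ of $|\gamma|$ for $[\rho_n,2\rho_n)$ are nonzero, and so is $z_0:=\unit-\sum_{n\ge1}z_n$. For $n\ge0$ fix a normal state $\vp_n$ with $\vp_n(z_n)=1$. For $n\ge1$ put $\delta_n:=1/(2\rho_n)$. On the compact set $\{\frac12\le|w|\le1,\ \re w\le0\}$ we have $\re\e^w\le1-\kappa$ for some $\kappa>0$. Therefore
\begin{equation}\label{gap}
\re\vp_n(c_{\delta_n})\le1-\kappa\qquad(n\ge1).
\end{equation}

Let $X$ be the following Markov chain on $\{0,1,2,\dots\}$. It stays in $n\ge1$ for an exponential time $\sigma_n$ of rate $r_n:=2^n$ and then jumps to $n+1$. From the moment of explosion on, it stays in the absorbing state $0$; put $r_0:=0$. Let $p_{mn}(t)$ be its transition probabilities, and define normal unital CP-maps on $\B$ by
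$$T_t(b):=\sum_{m\ge0}z_m\Bigl(\e^{-r_mt}b+\sum_{n\ne m}p_{mn}(t)\vp_n(b)\Bigr).$$
The chain never returns to a state it has left, so $p_{mm}(t)=\e^{-r_mt}$ and $\vp_m\circ T_t=\sum_np_{mn}(t)\vp_n$. With this, the Chapman--Kolmogorov equations show that $T$ is a semigroup. On the algebra generated by the $z_m$ it acts as the transition semigroup of $X$.

Put $r:=\sum_mr_mz_m$. Then $b\mapsto T_t(b)-\e^{-tr/2}b\,\e^{-tr/2}$ is completely positive. So \eqref{kernel}, with $\e^{-tr/2}$ in place of $c_t$, has a GNS-system $F$. It is generated by a central unital unit $\nu$ and a unital unit $\xi$ with
$$\ip{\nu_t}{b\xi_t}=\e^{-tr/2}b,\qquad\ip{\xi_t}{b\xi_t}=T_t(b).$$
Denote the generating units of $D^c$ by $\om,\om'$, and put
$$E:=D^c\spp\om\nu F.$$

\begin{proposition}\label{reg}
The unit $\om$ is regular in $E$, and the vectors $\xi_tz_m$ are $\nu$-regular.
\end{proposition}

\begin{proof}
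If $P$ is a spectral projection of $\gamma$ with $\gamma P$ bounded, then
$$|V^\om_{s,\delta}\om'_tP-\om'_{t+\delta}P|^2=(2-2\re c_\delta)P\le2\delta\norm{\gamma P}.$$
So $\om'_tP$ is $\om$-regular, and these vectors approximate $\om'_t$. Thus $\om$ is regular in $D^c$.

For $n>m\ge1$ we have $p_{mn}(s)\le r_m/r_n$. Indeed, given the other holding times, $X_s=n$ forces $\sigma_m$ into an interval of length $\sigma_n$, and the density of $\sigma_m$ is at most $r_m$. The bound is trivial for $n=m$. Using $1-\e^{-w}\le\sqrt w$ for $w\ge0$, we find
\begin{align*}
|V^\nu_{s,\delta}\xi_tz_m-\xi_{t+\delta}z_m|^2&=2z_mT_s(\unit-\e^{-\delta r/2})\\
&=2z_m\sum_{n\ge1}p_{mn}(s)(1-\e^{-\delta r_n/2})\le2r_m\sqrt\delta\sum_{n\ge1}2^{-n/2}.
\end{align*}
So $\xi_tz_m$ is $\nu$-regular. As $\xi_t=\sum_m\xi_tz_m$, the unit $\nu$ is regular in $F$. Hence $\om$ is regular in $E$.
\end{proof}

The following lemma says that, in the states $\vp_n$, a regular unit must follow the reference unit of every embedded copy of $F$.

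\begin{lemma}\label{rigid}
Let $\Omega$ be a regular unit of a product system $G$, let $j\colon F\to G$ be an embedding, and put $\zeta:=j\nu$ and $\mu_n:=\vp_0(\ip{\Omega_{\delta_n}}{\zeta_{\delta_n}})$. Then
$$\norm{\mu_n\Omega_{\delta_n}-\zeta_{\delta_n}}_{\vp_n}\longrightarrow0.$$
\end{lemma}

\begin{proof}[~of Theorem \ref{sharp}]
By Proposition \ref{reg}, $(E,\om)$ is continuous and $E\spp\om\om E$ has a regular unit. Suppose that $G:=E\spp{\om'}\om E$ has a regular unit $\Omega$ too. Each of the two factors of $G$ contains a copy of $F$. In the first copy, $\nu$ becomes the unit $\zeta:=\om$ of the first factor. In the second, it becomes the unit $\zeta':=\om'$ of the first factor. So $\ip{\zeta_t}{\zeta'_t}=c_t$. Let $\mu_n,\mu'_n$ be the corresponding numbers from Lemma \ref{rigid}. Then
$$|\mu_n-\mu'_n|^2\le\|\zeta_{\delta_n}-\zeta'_{\delta_n}\|_{\vp_0}^2=2-2\re\vp_0(c_{\delta_n})\longrightarrow0.$$
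By the lemma and the triangle inequality, $2-2\re\vp_n(c_{\delta_n})=\|\zeta_{\delta_n}-\zeta'_{\delta_n}\|^2_{\vp_n}\to0$. This contradicts \eqref{gap}.
\end{proof}

\begin{proof}[~of Lemma \ref{rigid}]
Let $n\ge2$, and write $a_n:=\ip{\Omega_{\delta_n}}{\zeta_{\delta_n}}$ and $s_i:=i4^{-n}$. On $G_t$, $t\ge1$, define mutually orthogonal projections
$$R_{n,i}:=\pi_{s_i}(z_n)\prod_{0\le l<i}\pi_{s_l}(\unit-z_n)\quad(0<i<4^n),\qquad R_n:=\sum_iR_{n,i}.$$
For a central unital unit $\eta$ define $S_n^\eta\colon G_1\to G_{1+\delta_n}$ by
$$S^\eta_n:=\sum_iV^\eta_{s_i,\delta_n}R_{n,i}.$$
So $S_n^\eta$ inserts $\eta_{\delta_n}$ at the first grid point where the state $n$ is seen. For $s\ge s_i$ we have $V^\eta_{s,\delta_n}R_{n,i}=R_{n,i}V^\eta_{s,\delta_n}$. Hence the summands have orthogonal ranges, $S_n^\eta$ is a bilinear contraction, and
\begin{gather}
\ip{S^\Omega_nx}{S^\zeta_nx'}=\sum_i\ip x{\pi_{s_i}(a_n)R_{n,i}x'},\label{SS}\\
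|S_n^\eta x-\eta_{\delta_n}\odot R_nx|^2\le\sum_i|V^\eta_{s_i,\delta_n}x-V^\eta_{1,\delta_n}x|^2.\notag
\end{gather}
If $x$ is $\eta$-regular, the last sum is at most $4^nC^2\delta_n^{1/2}$, which tends to $0$. The vector $y:=j_1(z_0\xi_1z_1)$ is $\zeta$-regular by Proposition \ref{reg}, and it is a limit of $\Omega$-regular vectors by assumption. The operators involved are uniformly bounded, so
\begin{equation}\label{move}
\norm{S_n^\eta y-\eta_{\delta_n}\odot R_ny}_{\vp_1}\longrightarrow0\qquad\text{for }\eta=\zeta\text{ and for }\eta=\Omega.
\end{equation}

Next we compute in $F$. For $0\le t_1<\dots<t_l\le1$ and central $b_1,\dots,b_l$,
$$\ip{\xi_1}{\pi_{t_1}(b_1)\cdots\pi_{t_l}(b_l)\xi_1}=T_{t_1}\bigl(b_1T_{t_2-t_1}(b_2\cdots T_{t_l-t_{l-1}}(b_l))\bigr).$$
Moreover, $z_mT_t(z_{m'}b)=\vp_{m'}(b)z_mT_t(z_{m'})$ whenever $m\ne m'$. We apply this at time $1$ with $m'=0$ and at time $s_i$ with $m'=n$. For central $a,b$ this gives
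\begin{equation}\label{indep}
\vp_1(\ip y{\pi_1(a)\pi_{s_i}(b)R_{n,i}y})=\vp_0(a)\vp_n(b)\,\mathbb{P}(\Lambda_{n,i}).
\end{equation}
Here $\mathbb{P}$ is the law of $X$ started in $1$, and $\Lambda_{n,i}$ is the event that $X_1=0$ and that $s_i$ is the first grid point at which $X$ is in $n$. Likewise $\vp_1(\ip y{ay})=\lambda\vp_0(a)$ with $\lambda:=\mathbb{P}(X_1=0)$. We have $\lambda>0$, because the explosion time has mean $\sum_{m\ge1}2^{-m}=1$. Put $\lambda_n:=\sum_i\mathbb{P}(\Lambda_{n,i})$. If $X_1=0$ and $\sigma_n>4^{-n}$, then some $\Lambda_{n,i}$ occurs. Therefore
$$\norm{y-R_ny}^2_{\vp_1}=\lambda-\lambda_n\le\mathbb{P}(\sigma_n\le4^{-n})\le2^{-n},$$
and we may replace $R_ny$ by $y$ in \eqref{move}.

Left multiplication by $a_n$ is a contraction for $\norm\cdot_{\vp_1}$. So \eqref{move} implies
$$\vp_1(\ip{a_nS_n^\Omega y}{S_n^\zeta y})-\vp_1(\ip{a_n\Omega_{\delta_n}\odot y}{\zeta_{\delta_n}\odot y})\longrightarrow0.$$
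By \eqref{SS} and \eqref{indep}, the first term equals $\lambda_n\overline{\mu_n}\,\vp_n(a_n)$. The second equals $\lambda\vp_0(a_n^*a_n)$. Since $(G,\Omega)$ is continuous,
$$2-2\vp_0(a_n^*a_n)=\norm{\Omega_{\delta_n}\odot\zeta_1-\zeta_1\odot\Omega_{\delta_n}}_{\vp_0}^2\longrightarrow0.$$
We conclude that $\overline{\mu_n}\,\vp_n(a_n)\to1$. As $|\mu_n|\le1$, it follows that
$$\norm{\mu_n\Omega_{\delta_n}-\zeta_{\delta_n}}^2_{\vp_n}\le2-2\re\bigl(\overline{\mu_n}\,\vp_n(a_n)\bigr)\longrightarrow0,$$
as claimed.
\end{proof}

It remains to treat the $C^*$-case.

\begin{proof}[~of Theorem \ref{cstar}]
Write $\B=C(\mathbb{N}\cup\{\infty\})$, and let $e_1,e_2,e_3$ be the standard basis of $\mathbb{R}^3$. For a finite set $\Sigma$ of sequences in $\mathbb{R}^3$ that are affine in $n$, let $G(\Sigma)$ be the GNS-system of the kernels $b\mapsto\e^{-t|f-g|^2}b$ ($f,g\in\Sigma$). These make sense because the sequence $\e^{-t|f_n-g_n|^2}$ converges, and they are completely positive definite because Gaussian kernels are positive definite. The generating units $u^f$ are central and unital. Put
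$$E:=G(0,e_1,\pm ne_3),\quad F:=G(0,\pm ne_2),\quad\om:=u^0,\quad\om':=u^{e_1},\quad\nu:=u^0.$$
By Pythagoras' theorem and \eqref{prod}, the two spatial products are
$$G:=G(0,e_1,\pm ne_2,\pm ne_3)\qquad\text{and}\qquad G':=G(0,e_1,e_1\pm ne_2,\pm ne_3).$$
Evaluating inner products at $x\in\mathbb{N}\cup\{\infty\}$ gives product systems $G(x)$, $G'(x)$ of Hilbert spaces. For unital units $v,w$, the function $t\mapsto|\ip{v_t}{w_t}(x)|$ is multiplicative and bounded by $1$. So for $t>0$ it equals $\e^{-td_x(v,w)^2}$ with $d_x(v,w)\in[0,\infty]$, and $d_x(v,w)$ is continuous in $x$.

Consider $x=\infty$. The six sequences defining $G$ or $G'$ fall into five classes: the bounded class $\{0,e_1\}$ and four unbounded singletons. Units $u^f$ from different classes are orthogonal at $\infty$. So the fibre at time $t$ is an orthogonal sum of subspaces indexed by the step functions from $[0,t)$ to the set of classes, and tensor products correspond to concatenation. Let $w$ be a unital unit. The norm of its component at a given constant step function is multiplicative in $t$, so it vanishes for all $t>0$ or for none. If it were nonzero for two classes, then $w_1$ would have uncountably many nonzero components, one for each position of a jump between these classes. Hence $w$ lives in a single class. In particular, $d_\infty(u^f,w)\in\{0,\infty\}$ for unbounded $f$.

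Suppose that $\theta\colon G\to G'$ is an isomorphism, and let $f$ be unbounded. Then $d_\infty(\theta u^f,w)\in\{0,\infty\}$ for $w=u^0$ and $w=u^{e_1}$. The value $0$ is impossible, since $d_\infty(u^0,u^{e_1})=1$. So at $\infty$ the unit $\theta u^f$ is orthogonal to the bounded class. Hence $d_\infty(\theta u^f,u^{f'})=0$ for some unbounded $f'$. Since $\theta$ preserves orthogonality, $f\mapsto f'$ is a bijection between the two sets of four unbounded sequences. By continuity,
\begin{equation}\label{near}
d_n(\theta u^f,u^{f'})\longrightarrow0.
\end{equation}
We have $d_n(v,w)<\infty$ if and only if $|\ip{v_t}{w_t}(n)|\to1$ as $t\downarrow0$, and this relation is transitive. So for large $n$ the function $d_n$ is finite on the eight units $\theta u^f,u^{f'}$. The kernel $\e^{-2td_n^2}=|\ip{v_t}{w_t}(n)|^2$ is positive definite for all $t>0$. By Schoenberg's theorem \cite{Sch38}, the $d_n$ are therefore the distances between eight points of a Euclidean space.

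The four points $\theta u^f$ are congruent to $\pm ne_2,\pm ne_3$. They form two pairs at distance $2n$ with a common midpoint. The four points $u^{f'}$ are congruent to $e_1\pm ne_2,\pm ne_3$. They form two pairs at distance $2n$ whose midpoints have distance $1$. All other distances within the two quadruples are at most $\sqrt{2n^2+1}$. So by \eqref{near} pairs correspond to pairs for large $n$, and corresponding midpoints approach each other. This is a contradiction.
\end{proof}

\end{document}
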